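\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\ind{\mathbf 1}
\def\expect{\mathbf E}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\pt{\partial_t}
\def\px{\partial_x}
\def\uz{\underline z}
\def\zmin{z_{\mathrm{min}}}
\def\zmax{z_{\mathrm{max}}}
\def\hPhi{\widehat\Phi}

\title{Perturbation of equilibrium for deposition models:\\
A short proof without block estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of T\'oth and
Valk\'o that, in one-dimensional deposition models, perturbations of
equilibrium of size $N^{-\beta}$ follow Burgers' equation on the
space scale $N$ and the time scale $N^{1+\beta}$. All their models
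are covered: those with bounded occupation numbers, zero range models
and bricklayers models. The proof uses no spectral gap, no
equivalence of ensembles and no blocks. It rests on an identity for
functions of two spins and on one summation by parts against a moving
average.

The original theorem requires $0<\beta<1/5$. The present argument
works for $0<\beta<1/3$ and gives a rate for the relative entropy.
\end{abstract}

\section{Introduction}
\label{intro}

In \cite{tothvalko} B. T\'oth and B. Valk\'o study a large class of
one-dimensional particle systems with one conserved quantity, not
necessarily attractive. They perturb an equilibrium density by a
profile of size $N^{-\beta}$ and show that, for $0<\beta<1/5$, the
profile evolves on the time scale $N^{1+\beta}$ by Burgers' equation,
as long as the solution is smooth. Scalings of this type go back to
R. Esposito, R. Marra and H.-T. Yau \cite{emy}. For the stick process
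T. Sepp\"al\"ainen \cite{seppalainen} had reached all $\beta<1/2$,
shocks included. The proof in \cite{tothvalko} follows Yau's relative
entropy method \cite{yau}. Its hard part is a one-block estimate on
mesoscopic blocks. This combines a large deviation cutoff, the
Feynman--Kac formula, an eigenvalue perturbation bound, a sharp
equivalence of ensembles, and a spectral gap estimate uniform in the
density, as in \cite{lsv}.

The closest later work is that of L. Xu and L. Zhao \cite{xuzhao}.
They avoid the spectral gap and reach $\beta<1/3$ for the particular
jump rates $c(x,y)=x(K-y)$. Up to affine terms this current is a
product of two centered occupation numbers, so the method of M. Jara
and O. Menezes \cite{jaramenezes} applies. In that method, which
draws on \cite{gjs}, a flow lemma turns the product into a product of
two block averages, and these are bounded by concentration
inequalities. See \cite{jlt} for the weakly asymmetric version of the
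problem. C. Landim and S. Sethuraman \cite{landimsethuraman}, working
on the diffusive scale, note that the method is less suited to
general systems with several particles per site. Their more robust
scheme uses a logarithmic Sobolev inequality and equivalence of
ensembles.

In the present paper we prove the theorem of \cite{tothvalko}, for
its whole class of models, from the entropy inequality and the
entropy production bound alone. The range $\beta<1/3$ comes at no
extra cost; to our knowledge it was not known in this generality. We
say nothing about shocks or about $1/3\le\beta<1/2$.

On the technical side, we take from \cite{jaramenezes,xuzhao} the
plan of bounding the nonlinear part of the current, at a fixed time,
by the entropy and the Dirichlet form. We take from
\cite{gjs,jaramenezes} the idea of separating the two factors of a
product by integration by parts. Two steps are specific to this paper.
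First, in \emph{every} model of the class the nonlinear part of the
current is a finite sum of products of centered functions, plus a
term controlled by the Dirichlet form of a single bond (Lemma
\ref{decomp}). This comes from solving a first order difference
equation, the Stein equation of the one-site measure
\cite{chen,brownxia}. It replaces the spectral gap and the
equivalence of ensembles. One factor in each product is bounded, so
no cutoff is needed either. Second, we average that factor by a
one-step recursion along the lattice (Lemma \ref{mainlemma}). The
average depends only on the spins to its left. Hence a single
exponential supermartingale replaces the blocks, the flow lemma and
the concentration estimates.

Section \ref{prelim} recalls the models and their equilibria. The
theorem is stated in section \ref{result} and proved in section
\ref{proof}.

\section{Preliminaries}
\label{prelim}

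\subsection{The models}
\label{models}

We keep the setting of \cite{tothvalko}. Let $\T^N:=\Z/N\Z$,
$\T:=\R/\Z$ and $S:=[\zmin,\zmax]\cap\Z$, where $\zmin<\zmax$ belong
to $\Z\cup\{\pm\infty\}$. Configurations are the elements
$\uz=(z_j)$ of $\Omega^N:=S^{\T^N}$. The rate function
$c:S\times S\to[0,\infty)$ is subject to four conditions.

\begin{enumerate}[(A)]
\item
$c(x,y)>0$ if and only if $x>\zmin$ and $y<\zmax$.
\item
$c(x,y)+c(y,z)+c(z,x)=c(y,x)+c(z,y)+c(x,z)$ for all $x,y,z\in S$.
\item
There is a positive function $r$ on $S\setminus\{\zmin\}$ such that
\[
c(x,y-1)\,r(y)=c(y,x-1)\,r(x),\qquad x,y\in S\setminus\{\zmin\}.
\]
We put $r(x):=0$ for $x\le\zmin$.
\item
If $S$ is infinite, then $r(x)/x$ is bounded away from $0$ and
$\infty$ for $x\ge1$, and the model is of one of two types:
\begin{itemize}
\item
\emph{zero range}: $S=\{0,1,2,\dots\}$ and $c(x,y)=r(x)$;
\item
\emph{bricklayers}: $S=\Z$, $r(x)r(1-x)=1$ and $c(x,y)=r(x)+r(-y)$.
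\end{itemize}
\end{enumerate}

\noindent{\bf Remarks:}
(1) Condition (D) of \cite{tothvalko} asks that, on the positive
integers, $r$ have bounded increments and increase by at least a fixed
positive amount over every sufficiently long interval. This implies
our (D).
\\
(2) By our convention on $r$, the formula $c(x,y)=r(x)+r(-y)$ holds
in the zero range case too.

\medskip
Let $\Theta_j\uz$ be obtained from $\uz$ by changing $(z_j,z_{j+1})$
to $(z_j-1,z_{j+1}+1)$. The process $(\zeta_j(s))_{j\in\T^N}$ has
generator
\[
L^N\phi(\uz):=\sum_{j\in\T^N}c(z_j,z_{j+1})
\big(\phi(\Theta_j\uz)-\phi(\uz)\big).
\]
In all cases $c(x,y)\le C(1+|x|+|y|)$, and a jump increases
$\sum_j|z_j|$ by at most $2$. By comparison with a linear birth
process there is no explosion, and the mean of $\sum_j|\zeta_j(s)|$
is locally bounded in $s$ if it is finite at $s=0$.

\subsection{Equilibrium states}
\label{equilibria}

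Let $\pi$ be the probability measure on $S$ with
$\pi(x-1)=r(x)\pi(x)$, and set
\[
F(\theta):=\log\sum_{x\in S}e^{\theta x}\pi(x),\qquad
\pi_\theta(x):=e^{\theta x-F(\theta)}\pi(x).
\]
In the bricklayers case $\pi_\theta(-x)=\pi_{-\theta}(x)$. By (D),
$\pi$ exists and $F$ is finite on all of $\R$. We write
$\expect_\theta$ for expectation under $\pi_\theta$. The density
$v(\theta):=F'(\theta)$ has as derivative the variance of
$\pi_\theta$, so it has a smooth inverse $\theta(v)$, defined on
$(\zmin,\zmax)$.

Condition (C) gives, whenever $c(x,y)>0$,
\begin{equation}
\label{balance}
\pi_\theta(x)\pi_\theta(y)\,c(x,y)
=\pi_\theta(x-1)\pi_\theta(y+1)\,c(y+1,x-1).
\end{equation}
For the product measure $\pi^N:=\prod_{j\in\T^N}\pi$ this is the
change of variables formula
\begin{equation}
\label{change}
\int c(z_j,z_{j+1})\,\phi(\Theta_j\uz)\,d\pi^N
=\int c(z_{j+1},z_j)\,\phi(\uz)\,d\pi^N .
\end{equation}
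By (B), the sum $\sum_j\big(c(z_j,z_{j+1})-c(z_{j+1},z_j)\big)$
telescopes to zero. Thus $\pi^N$ is stationary, as is well known
\cite{cocozza,tothvalko}.

\subsection{Hydrodynamic limits}
\label{hdl}

The mean current at density $v$ is the smooth function
\[
\hPhi(v):=\sum_{x,y\in S}\pi_{\theta(v)}(x)\pi_{\theta(v)}(y)\,c(x,y),
\]
and the Euler equation of the model is $\pt v+\px\hPhi(v)=0$. Fix
$v_0\in(\zmin,\zmax)$, and let $b_0:=\hPhi'(v_0)$ and
$c_0:=\hPhi''(v_0)$. A formal second order expansion around $v_0$, in
the frame moving with speed $b_0$, leads to Burgers' equation
\begin{equation}
\label{burgers}
\pt u+\frac{c_0}{2}\,\px(u^2)=0 .
\end{equation}

\section{The main result}
\label{result}

\subsection{Further notation}

Let $u:[0,T]\times\T\to\R$ be a smooth solution of (\ref{burgers}).
Put
\[
v_j=v_j(t):=v_0+N^{-\beta}u(t,j/N-N^\beta b_0t),\qquad
\theta_j=\theta_j(t):=\theta(v_j(t)).
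\]
We always take $N$ large, so that all $\theta_j(t)$ are defined and
lie in a fixed compact interval $I$. The time dependent reference
measure and the law of the process at macroscopic time $t$ are
\[
\nu^N_t:=\prod_{j\in\T^N}\pi_{\theta_j(t)},\qquad
\mu^N_t:=\mu^N_0\exp\{N^{1+\beta}tL^N\}.
\]

\subsection{What is to be proved?}

Write $H(\mu\,|\,\nu):=\int\log(d\mu/d\nu)\,d\mu$. Reference measures
built from two different profiles $u$ have relative entropy of order
$N^{1-2\beta}$. To identify the profile one therefore needs
\begin{equation}
\label{main}
H^N(t):=H(\mu^N_t\,|\,\nu^N_t)=o\big(N^{1-2\beta}\big).
\end{equation}

\subsection{Main result}

\begin{theorem*}
Assume (A)--(D) and fix $\beta\in(0,1/3)$. There is a constant $C$
such that, for all large $N$ and every initial law $\mu^N_0$,
\begin{equation}
\label{rate}
\sup_{0\le t\le T}H^N(t)\le
C\big(H^N(0)+N^{(1-\beta)/2}+N^{1-4\beta}\big).
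\end{equation}
In particular, if (\ref{main}) holds at $t=0$, then it holds
uniformly in $t\in[0,T]$.
\end{theorem*}

\noindent{\sl Remark:}
The theorem of \cite{tothvalko} is the last assertion for
$\beta<1/5$. It also assumes that $c_0\neq0$ and that $\mu^N_0$ has
entropy $\cO(N^{1-2\beta})$ relative to the equilibrium of density
$v_0$. We use neither assumption.

\begin{corollary*}
If (\ref{main}) holds at $t=0$, then for every $t\in[0,T]$ and every
smooth $\varphi:\T\to\R$,
\[
N^{-1+\beta}\sum_{j\in\T^N}\varphi(j/N-N^\beta b_0t)
\big(\zeta_j(N^{1+\beta}t)-v_0\big)
\longrightarrow\int_\T\varphi(x)u(t,x)\,dx
\]
in $L^1$, and hence in probability.
\end{corollary*}

\section{Proof}
\label{proof}

We aim at a Gronwall inequality for $H^N$. Subsection \ref{growth}
reduces it to a bound on the nonlinear part of the current.
Subsection \ref{current} decomposes this function, and subsection
\ref{estimate} proves the bound.

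\medskip
\noindent{\bf Remark on notation:}
We put
\[
l:=N^{(1+\beta)/2},
\]
so that time is speeded up by $l^2$. This number need not be an
integer. Constants $C$, and those implicit in $\cO(\cdot)$, depend
only on the rates, $v_0$, $u$, $T$ and $\beta$. A quantity is
\emph{bounded} if its modulus is at most such a constant, and
$\xi:S\to\R$ has \emph{linear growth} if $\xi(x)/(1+|x|)$ is bounded.
In particular, all bounds are uniform in $N$, $j$, $t$ and
$\theta\in I$. The symbol $\expect$ without subscript denotes
expectation under $\mu^N_t$.

\subsection{Estimating the growth of $H^N(t)$}
\label{growth}

\subsubsection{General tools}

We need two standard facts, for which see Appendix 1 of
\cite{kipnislandim}.

\begin{fact}
\label{entineq}
For probability measures $\mu,\nu$ and a nonnegative or
$\mu$-integrable function $X$,
\[
\int X\,d\mu\le H(\mu\,|\,\nu)+\log\int e^X\,d\nu .
\]
\end{fact}

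We may assume $H^N(0)<\infty$. By Fact \ref{entineq}, $\sum_j|z_j|$
is then $\mu^N_0$-integrable. Since $\log(d\nu^N_0/d\pi^N)$ is affine
in $\uz$, also $H(\mu^N_0\,|\,\pi^N)<\infty$. Let
$h_t:=d\mu^N_t/d\pi^N$ and
\[
D^N(t):=\sum_{j\in\T^N}\int c(z_j,z_{j+1})
\Big(\sqrt{h_t(\Theta_j\uz)}-\sqrt{h_t(\uz)}\Big)^2d\pi^N .
\]

\begin{fact}
\label{production}
$\displaystyle
H(\mu^N_t\,|\,\pi^N)+l^2\int_0^tD^N(s)\,ds\le H(\mu^N_0\,|\,\pi^N)$.
\end{fact}

As the rates may be unbounded, we recall the argument. If
$n^{-1}\le h_0\le n$, the same holds for $h_t$. The total jump rate
is $\pi^N$-integrable, so termwise differentiation gives
$\pt\int h_t\log h_t\,d\pi^N=l^2\int h_tL^N\log h_t\,d\pi^N$. Now use
$x\log(y/x)\le y-x-(\sqrt y-\sqrt x)^2$ and
$\int L^Nh_t\,d\pi^N=0$. In general, apply this to
$(h_0\wedge n)\vee n^{-1}$, whose normalization plays no role. Then
let $n\to\infty$, with Fatou's lemma on the left and dominated
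convergence on the right.

Finally, if $\xi$ has linear growth, $\expect_\theta\xi=0$ and $s$ is
bounded, then Taylor's formula and the finiteness of $F$ give
\begin{equation}
\label{mgf}
\log\expect_\theta e^{s\xi}
\le\tfrac12s^2\,\expect_\theta\big(\xi^2e^{|s\xi|}\big)\le Cs^2 .
\end{equation}

\subsubsection{Computation of the time derivative}

As in \cite{tothvalko2}, we split off the entropy relative to
equilibrium:
\begin{equation}
\label{split}
H^N(t)=H(\mu^N_t\,|\,\pi^N)-\Lambda(t),\qquad
\Lambda(t):=\sum_j\big(\theta_j\,\expect z_j-F(\theta_j)\big).
\end{equation}
This shows in particular that $\sup_{t\le T}H^N(t)<\infty$. The
function $t\mapsto\expect z_j$ is absolutely continuous, with
derivative $l^2\,\expect\big(c(z_{j-1},z_j)-c(z_j,z_{j+1})\big)$.
Hence
\[
\Lambda'(t)=\sum_j\Big(G_j\,\expect\,c(z_j,z_{j+1})
+\pt\theta_j\,\expect(z_j-v_j)\Big),\qquad
G_j:=l^2(\theta_{j+1}-\theta_j).
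\]
Evaluate $u$ and $\px u$ at $(t,j/N-N^\beta b_0t)$. By Taylor's
formula and (\ref{burgers}),
\[
G_j=\theta'(v_j)\,\px u+\cO(N^{-1}),\qquad
\pt\theta_j=-\theta'(v_j)\,\px u\,\big(b_0+c_0N^{-\beta}u\big).
\]
So $G_j$ is bounded, and
$\rho_j:=\pt\theta_j+G_j\hPhi'(v_j)=\cO(N^{-2\beta})$. Define the
nonlinear part of the current by
\[
W_\theta(x,y):=c(x,y)-\hPhi(v)-\hPhi'(v)(x-v),\qquad v=v(\theta),
\]
and put $M^N(t):=\sum_jG_j\,\expect\,W_{\theta_j}(z_j,z_{j+1})$. Then
\begin{equation}
\label{derivative}
\Lambda'(t)=M^N(t)+\sum_jG_j\hPhi(v_j)+\expect\sum_j\rho_j(z_j-v_j).
\end{equation}

\subsubsection{The error terms}

If $P$ is a primitive of $\theta\mapsto\hPhi(v(\theta))$, then
$G_j\hPhi(v_j)=l^2\big(P(\theta_{j+1})-P(\theta_j)\big)+\cO(l^{-2})$.
So the second term in (\ref{derivative}) is $\cO(N/l^2)$. By Fact
\ref{entineq} and (\ref{mgf}), the third has modulus at most
$H^N(t)+CN^{1-4\beta}$. With (\ref{split}) and Fact \ref{production}
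we obtain
\begin{equation}
\label{sumup}
\begin{split}
H^N(t)\le H^N(0)&+\int_0^t\Big(|M^N(s)|-l^2D^N(s)+H^N(s)\Big)\,ds\\
&+C\big(N/l^2+N^{1-4\beta}\big).
\end{split}
\end{equation}

\subsection{Decomposition of the current}
\label{current}

Call $w:S\times S\to\R$ \emph{balanced} if, for some bounded
$g:\Z^2\to\R$,
\begin{equation}
\label{balanced}
w(x,y)=c(x,y)\,g(x,y)-c(y,x)\,g(x+1,y-1).
\end{equation}
These are the functions which (\ref{change}) allows us to integrate
by parts. If $S$ is finite, let $\cB$ consist of the indicators of
the points of $S$. If $S$ is infinite, let $\cB$ consist of the two
functions $y\mapsto r(y)$ and $y\mapsto r(-y)$.

\begin{lemma}
\label{decomp}
For each $b\in\cB$ the function $b(x)-b(y)$ is balanced. For each
$\theta\in I$,
\begin{equation}
\label{decompeq}
W_\theta(x,y)=w_\theta(x,y)
+\sum_{b\in\cB}a_{\theta,b}(x)\big(b(y)-\expect_\theta b\big),
\end{equation}
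where $w_\theta$ is balanced, and the $a_{\theta,b}$ are bounded and
satisfy $\expect_\theta a_{\theta,b}=0$.
\end{lemma}

\begin{proof}
Write $W:=W_\theta$ and $p:=\pi_\theta$, with $p=0$ outside $S$.
Under $p\otimes p$ the function $W$ has mean zero. So does $(x+y)W$,
because the covariance of $x+y$ and $c(x,y)$ is
$\frac{d}{d\theta}\hPhi(v(\theta))=\hPhi'(v)F''(\theta)$. Let
\[
W_1(x):=\sum_yW(x,y)p(y),\qquad W_2(y):=\sum_xW(x,y)p(x).
\]
Then $f(x):=W_1(x)+W_2(x)$ has linear growth, and
$\sum_xf(x)p(x)=\sum_xxf(x)p(x)=0$. Put
\[
J(x):=\sum_{y>x}f(y)p(y)=-\sum_{y\le x}f(y)p(y),\qquad x\in\Z .
\]
This function vanishes unless $\zmin\le x<\zmax$, and
\begin{equation}
\label{stein}
f(x)p(x)=J(x-1)-J(x),\qquad \sum_xJ(x)=\sum_xxf(x)p(x)=0 .
\end{equation}
In the choices of $g$ below, $g$ is taken to be zero outside
$\{c>0\}$.

\medskip
\emph{Finite $S$.}
A bounded function $w$ is balanced as soon as
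\begin{equation}
\label{diagonal}
\sum_{x+y=n}p(x)p(y)w(x,y)=0\qquad\text{for every }n.
\end{equation}
Indeed, define $g$ by
\[
p(x)p(y)c(x,y)\,g(x,y)=\sum_{i\ge0}p(x+i)p(y-i)\,w(x+i,y-i).
\]
Where $c(x,y)=0$, the right side is a full sum (\ref{diagonal}) and
vanishes too. Since $S$ is finite, $g$ is bounded, and
(\ref{balanced}) follows from (\ref{balance}). In particular, bounded
antisymmetric functions such as $b(x)-b(y)$ are balanced. With
$m:=\zmin$, let
\[
w_\theta(x,y):=W_2(y)-W_2(x)
+\frac{J(x-1)\ind_{\{y=m\}}-J(x)\ind_{\{y=m+1\}}}{p(x)p(y)} .
\]
This satisfies (\ref{diagonal}), the fraction contributing
$J(n-m-1)-J(n-m-1)$. By (\ref{stein}), its $p$-average over $y$ is
$W_1(x)$ and its $p$-average over $x$ is $W_2(y)$. So $R:=W-w_\theta$
has average zero in each variable separately, and (\ref{decompeq}) is
the identity
\[
R(x,y)=\sum_{s\in S}R(x,s)\big(\ind_{\{y=s\}}-p(s)\big).
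\]

\emph{Infinite $S$.}
Now $c(x,y)=r(x)+r(-y)$. For bounded $a$, the functions
\begin{equation}
\label{two}
r(x)a(x-1)-r(y)a(x),\qquad r(-y)a(x)-r(-x)a(x+1)
\end{equation}
are balanced. For the first, take $g=r(x)a(x-1)/c(x,y)$ and use (C).
The second vanishes in the zero range case. In the bricklayers case
take $g=r(-y)a(x)/c(x,y)$ and use (C) and $r(x)r(1-x)=1$. The choice
$a=1$ proves the first assertion of the lemma. Moreover
\[
W(x,y)=W_1(x)+W_2(y)=f(x)+\big(r(-y)-r(-x)\big),
\]
so it remains to decompose $f(x)$.

For $x\ge0$ we have $p(x+1)/p(x)=e^\theta/r(x+1)\le C/(x+1)$, and
therefore
\[
|J(x)|\le C\sum_{i\ge1}(x+i)\,p(x+i)
\le Cp(x)\sum_{i\ge1}\frac{C^i}{(i-1)!}=\cO\big(p(x)\big).
\]
In the bricklayers case the symmetry
$\pi_\theta(-x)=\pi_{-\theta}(x)$ and the second formula for $J$ give
likewise $|J(x)|\le Cp(x+1)$ for $x<0$. Let $a(x):=J(x)/p(x)$ for
$x>0$ and $a(x):=0$ for $x<0$, and choose $a(0)$ so that
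$\expect_\theta a=0$. Then $a$ is bounded, and
\[
J(x)=p(x)a(x)+p(x+1)\tilde a(x+1)
\]
with $\tilde a$ bounded and $\expect_\theta\tilde a=0$. Indeed, in
the zero range case $\sum_xJ(x)=0$ forces $J=pa$, and we take
$\tilde a=0$. In the bricklayers case the equation defines
$\tilde a$, which is bounded by the estimates on $J$ and centered
because $\sum_xJ(x)=0$. Substituting in (\ref{stein}) we get
\begin{align*}
f(x)={}&e^{-\theta}r(x)a(x-1)-a(x)
+\tilde a(x)-e^{\theta}r(-x)\tilde a(x+1)\\
={}&e^{-\theta}\big[r(x)a(x-1)-r(y)a(x)\big]
+e^{\theta}\big[r(-y)\tilde a(x)-r(-x)\tilde a(x+1)\big]\\
&+e^{-\theta}a(x)\big(r(y)-e^{\theta}\big)
-e^{\theta}\tilde a(x)\big(r(-y)-e^{-\theta}\big).
\end{align*}
The square brackets are of the form (\ref{two}). The $p$-mean of
$r(y)$ is $e^\theta$, and in the bricklayers case that of $r(-y)$ is
$e^{-\theta}$. This proves (\ref{decompeq}).
\end{proof}

\subsection{The main estimate}
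\label{estimate}

In this subsection $t$ is fixed, and we write $H$, $D$, $M$, $h$ for
$H^N(t)$, $D^N(t)$, $M^N(t)$, $h_t$.

\subsubsection{Predictable weights}

Label the sites of the torus consecutively by $1,\dots,N$, starting
anywhere. A sequence $Y=(Y_1,\dots,Y_N)$ of functions on $\Omega^N$
is \emph{predictable} if $Y_j$ depends only on $z_1,\dots,z_{j-1}$.
We put $\|Y\|^2:=\expect\sum_jY_j^2$.

\begin{lemma}
\label{predictable}
Let $Y$ be bounded and predictable. Let the $\xi_j$ have linear
growth, with $\expect_{\theta_j}\xi_j=0$, and let the $w_j$ be
balanced. Then for $0<\delta\le1$, with $C$ independent of $\delta$,
\begin{align}
\label{first}
\Big|\expect\sum_{j=1}^NY_j\,\xi_j(z_j)\Big|
&\le\delta^{-1}H+C\delta\,\|Y\|^2,\\
\label{second}
\Big|\expect\sum_{j=1}^{N-1}l\,Y_j\,w_j(z_j,z_{j+1})\Big|
&\le\delta\,l^2D+C\delta^{-1}\big(H+\|Y\|^2\big).
\end{align}
\end{lemma}

\begin{proof}
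We use the exponential supermartingale familiar from Azuma's
inequality \cite{azuma}. Integrating out $z_N,z_{N-1},\dots,z_1$ in
this order, we get from (\ref{mgf})
\[
\int\exp\Big\{\sum_{j=1}^N
\big(\pm\delta Y_j\xi_j(z_j)-C\delta^2Y_j^2\big)\Big\}\,d\nu^N_t\le1 .
\]
Now Fact \ref{entineq} gives (\ref{first}).

Let $g_j$ correspond to $w_j$ in (\ref{balanced}). For $j<N$ we have
$Y_j\circ\Theta_j=Y_j$, so by (\ref{change})
\[
\expect\big(Y_jw_j(z_j,z_{j+1})\big)
=\int c(z_j,z_{j+1})\,Y_j\,g_j(z_j,z_{j+1})\,
(h-h\circ\Theta_j)\,d\pi^N .
\]
Factoring the difference of squares gives
\[
l\,|Y_jg_j|\,|h-h\circ\Theta_j|\le
\delta\,l^2\big(\sqrt h-\sqrt{h\circ\Theta_j}\,\big)^2
+C\delta^{-1}Y_j^2\,(h+h\circ\Theta_j).
\]
By (\ref{change}) again and the growth bound on $c$, the left side of
(\ref{second}) is thus at most
\[
\delta\,l^2D+C\delta^{-1}\,
\expect\sum_{j=1}^{N-1}Y_j^2\big(1+|z_j|+|z_{j+1}|\big).
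\]
The last expectation is at most $C(H+\|Y\|^2)$. To see this, apply
(\ref{first}) with $\delta=1$ and
$\xi_j(x)=|x|-\expect_{\theta_j}|z|$ to the predictable sequences
$(Y_j^2)$ and $(Y_{j-1}^2)$, where $Y_0:=0$, and use
$Y_j^4\le CY_j^2$.
\end{proof}

\subsubsection{The moving average}

\begin{lemma}
\label{mainlemma}
$|M|\le l^2D+C(H+N/l)$.
\end{lemma}

\begin{proof}
Cut the torus into two arcs of at most $\lceil N/2\rceil$ sites each.
It suffices to bound the contribution of each arc to $M$ by
$\frac12l^2D+C(H+N/l)$. Label the sites so that the arc is
$\{1,\dots,n\}$, and insert (\ref{decompeq}). This gives $1+|\cB|$
sums. We bound the expectation of each, in modulus, by
\begin{equation}
\label{goal}
\delta_0\,l^2D+C(H+N/l),\qquad \delta_0:=(2+2|\cB|)^{-1}.
\end{equation}
For the sum $\sum_{j\le n}G_jw_{\theta_j}(z_j,z_{j+1})$ this follows
from (\ref{second}) with $Y_j=\ind_{\{j\le n\}}G_j/l$.

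Now fix $b\in\cB$, and put for $1\le j\le N$
\[
\alpha_j:=\ind_{\{j\le n\}}\,G_j\,a_{\theta_j,b}(z_j),\qquad
\xi_j:=b(z_j)-\expect_{\theta_j}b .
\]
Both are functions of $z_j$ with $\pi_{\theta_j}$-mean zero. The
first is bounded and the second has linear growth. The sum to be
estimated is
\[
X:=\sum_{j=1}^{N-1}\alpha_j\big(b(z_{j+1})-\expect_{\theta_j}b\big).
\]
Define a moving average of the $\alpha_j$ by
\begin{equation}
\label{recursion}
A_1:=0,\qquad A_{j+1}:=A_j+\frac{\alpha_j-A_j}{l},
\qquad 1\le j\le N .
\end{equation}
The sequence $A=(A_1,\dots,A_N)$ is predictable. It is bounded,
because $A_{j+1}$ is a convex combination of $A_j$ and $\alpha_j$.
Beyond the arc it decays geometrically, and $l\le N^{2/3}$, so
\begin{equation}
\label{end}
l\,|A_N|\le Cl\,(1-1/l)^{N-n-1}\le C .
\end{equation}
Squaring (\ref{recursion}) and summing over $j$, we find
\[
0\le\frac l2\,A_{N+1}^2
=\sum_{j=1}^NA_j\alpha_j-\sum_{j=1}^NA_j^2+\cO(N/l).
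\]
By (\ref{first}) with a small fixed $\delta$, the first sum on the
right has expectation at most $CH+\frac12\|A\|^2$. Hence
\begin{equation}
\label{energy}
\|A\|^2\le C(H+N/l).
\end{equation}

Next we write $\alpha_j=A_j+l(A_{j+1}-A_j)$ and sum by parts:
\[
\sum_{j=1}^{N-1}\alpha_j\xi_{j+1}
=\sum_{j=1}^{N-1}A_j\xi_{j+1}+lA_N\xi_N
+\sum_{j=1}^{N-1}lA_j(\xi_j-\xi_{j+1}).
\]
Since $\theta_{j+1}-\theta_j=G_j/l^2$, we have
$\expect_{\theta_{j+1}}b-\expect_{\theta_j}b=\cO(l^{-2})$. Therefore
\[
X=\sum_{j=1}^{N-1}A_j\xi_{j+1}+lA_N\xi_N
+\sum_{j=1}^{N-1}lA_j\big(b(z_j)-b(z_{j+1})\big)+\cO(N/l).
\]
Take expectations. By (\ref{first}), the first term contributes at
most $H+C\|A\|^2$ in modulus. By (\ref{first}) and (\ref{end}), the
second contributes at most $H+C$. As $b(x)-b(y)$ is balanced,
(\ref{second}) bounds the third by $\delta_0l^2D+C(H+\|A\|^2)$. In
view of (\ref{energy}), $|\expect X|$ is at most (\ref{goal}).
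\end{proof}

\subsection{End of proof}

When Lemma \ref{mainlemma} is inserted in (\ref{sumup}), the
Dirichlet forms cancel:
\[
H^N(t)\le H^N(0)+C\int_0^tH^N(s)\,ds+C\big(N/l+N^{1-4\beta}\big).
\]
Since $N/l=N^{(1-\beta)/2}$, Gronwall's lemma gives (\ref{rate}). For
$0<\beta<1/3$ both $(1-\beta)/2$ and $1-4\beta$ are smaller than
$1-2\beta$. The Theorem is proved.

For the Corollary let $\varphi_j:=\varphi(j/N-N^\beta b_0t)$ and
$Z:=\sum_j\varphi_j(z_j-v_j)$. By (\ref{mgf}),
$\int e^{s|Z|}\,d\nu^N_t\le2e^{CNs^2}$ for $0<s\le1$. Fact
\ref{entineq}, applied to $s|Z|$ with $s=\delta N^{-\beta}$, yields
\[
N^{-1+\beta}\,\expect|Z|\le
\delta^{-1}N^{-1+2\beta}\big(H^N(t)+\log2\big)+C\delta .
\]
The right side tends to zero as $N\to\infty$ and then $\delta\to0$.
What remains is $N^{-1+\beta}\sum_j\varphi_j(v_j-v_0)$, a Riemann sum
for $\int_\T\varphi(x)u(t,x)\,dx$. \qed

\end{document}
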